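# The lemma on the logarithmic difference from Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Halburd–Korhonen difference analogue of the lemma on the logarithmic derivative, for all meromorphic functions and the full range of exponents. It rests on Jensen's formula and the fact that the symmetric difference of a disc of radius $t$ and its translate by $c$ has area at most $4|c|t$. It uses no Poisson–Jensen formula, no singular integral estimate and no Borel shift of the radius. A separate supplement shows that the theorem also holds at the endpoint exponent $\delta=1$.

## 1. Introduction

We use the standard notation $m$, $N$, $T$ of Nevanlinna theory [7]. The following is the main theorem of Halburd and Korhonen [5, Theorem 2.1].

**Theorem 1.** *Let $f$ be a non-constant meromorphic function on $\mathbb C$, and let $c\in\mathbb C$, $\delta<1$ and $\varepsilon>0$. Then*
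$$
m\left(r,\frac{f(z+c)}{f(z)}\right)=o\left(\frac{T(r+|c|,f)^{1+\varepsilon}}{r^{\delta}}\right)
$$
*as $r\to\infty$ outside a set $E$ of finite logarithmic measure, $\int_E dr/r<\infty$.*

### Previous results and proofs

For $f$ of finite order $\sigma$, Chiang and Feng [3] independently obtained the bound $O(r^{\sigma-1+\varepsilon})$ with no exceptional set. Halburd, Korhonen and Tohge [6] obtained $o(T(r,f)/r^{1-\varsigma-\varepsilon})$ for hyper-order $\varsigma<1$, outside a set of finite logarithmic measure. Korhonen, Tohge, Zhang and Zheng [9] proved a bound $o(T(r,f))$ outside such a set when $\log T(r,f)\le r/(\log r)^{2+\varepsilon}$. Zheng and Korhonen [11] weakened the growth condition further and treated differences of subharmonic functions. Versions in several variables are due to Korhonen [8] and to Cao and Xu [1].

The proofs I know that give the strength of Theorem 1 follow a common scheme; see [5, Lemma 2.3], [3, Theorem 2.4], [6, Lemma 8.2] and [8, Lemma 5.1].

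1. Subtract the Poisson–Jensen formulas for $z$ and $z+c$ in a larger disc, and estimate the difference of the Poisson kernels.
2. Estimate the difference of the Green functions for each zero and pole. This uses an inequality $\log(1+x)\le C_\delta x^\delta$ and a uniform bound for the singular integral $\int_0^{2\pi}|re^{i\theta}-a|^{-\delta}\,d\theta$.
3. To deduce Theorem 1, choose the larger radius as a function of $T$ and return to $r+|c|$ by Borel's growth lemma.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It estimates $\log|f(z+c)/f(z)|$ on discs instead of circles. Items 1 and 2 are then replaced by one elementary area bound, which handles the mean-value term and the zeros and poles in the same way. Item 3 is replaced by a one-line differential inequality. No reduction to the case $f(0)\ne0,\infty$ is needed.

The only facts used from function theory are these, from Chapter 1 of [7]:

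- Jensen's formula, and its restatement $T(r,1/f)=T(r,f)+O(1)$;
- $T(r,f)$ is nondecreasing and tends to infinity;
- proximity functions are continuous for $r>0$.

Section 3, which is not needed for Theorem 1, extends the theorem to $\delta=1$. The arguments here do not reproduce the estimates of [3, 5] that hold at every radius, or the refinements for infinite order in [6, 9, 11].

Two ideas are borrowed. Comparing averages over two nearly coincident discs is Nelson's proof of Liouville's theorem [10]. Bounding an iterated integral and then differentiating outside an exceptional set is the classical "calculus lemma" device from the proofs of the second main theorem by F. Nevanlinna and Ahlfors. Area integrals of logarithmic derivatives have also been estimated before, by means of the Poisson–Jensen formula; see for example [4].

## 2. Proof of Theorem 1

We may assume $c\neq0$. Write $u=\log|f|$, $T(r)=T(r,f)$ and $D_t=\{|z|<t\}$, and let $A$ be area measure. Let $\nu$ be the signed measure with mass $k$ at each zero of $f$ of order $k$ and mass $-k$ at each pole of order $k$. Thus $|\nu|$ counts zeros and poles together. We shall prove the stated bound for the larger quantity
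$$
M(r)=\frac1{2\pi}\int_0^{2\pi}\bigl|u(re^{i\theta}+c)-u(re^{i\theta})\bigr|\,d\theta
=m\left(r,\frac{f(z+c)}{f(z)}\right)+m\left(r,\frac{f(z)}{f(z+c)}\right).
$$

For all large $R$ and all $0<h\le R/2$,
$$
\int_{D_R}|u|\,dA\le 3\pi R^2\,T(R),\qquad |\nu|(D_{R-h})\le \frac{3R}{h}\,T(R). \tag{1}
$$
Indeed, $u$ is integrable on $D_1$, and for $1\le s\le R$ the mean of $|u|$ on $|z|=s$ is $m(s,f)+m(s,1/f)\le 2T(R)+O(1)$. Likewise,
$$
\frac hR\,|\nu|(D_{R-h})\le\int_1^R|\nu|(D_s)\,\frac{ds}s\le N(R,f)+N(R,1/f)\le 2T(R)+O(1).
$$

**Step 1: compare two discs.** If $z$ is not a zero or pole, Jensen's formula with centre $z$ reads
$$
u(z)=\frac1{2\pi}\int_0^{2\pi}u(z+se^{i\theta})\,d\theta-\int_0^s\nu(z+D_t)\,\frac{dt}t .
$$
Multiply by $2s/h^2$ and integrate over $0<s<h$:
$$
u(z)=\frac1{\pi h^2}\int_{z+D_h}u\,dA-\int_0^h\nu(z+D_t)\Bigl(1-\frac{t^2}{h^2}\Bigr)\frac{dt}t .
$$
Subtract this from the same identity at $z+c$. The common parts of the discs cancel. Let $L_t$ be the symmetric difference of $D_t$ and $c+D_t$. Then, for every $h>0$ and every $z$ outside a fixed discrete set,
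$$
|u(z+c)-u(z)|\le\frac1{\pi h^2}\int_{z+L_h}|u|\,dA+\int_0^h|\nu|(z+L_t)\,\frac{dt}t . \tag{2}
$$

**Step 2: integrate in $z$.** The set $L_t$ lies in a strip of width $2t$ parallel to $c$, and each line parallel to $c$ meets it in length at most $2|c|$. Hence
$$
A(L_t)\le 4|c|t. \tag{3}
$$
A point $w$ lies in $z+L_t$ exactly when $z\in w-L_t$, and for $z\in D_\rho$ this forces $|w|<\rho+|c|+t$. So Fubini's theorem gives, for both $\mu=|u|\,dA$ and $\mu=|\nu|$,
$$
\int_{D_\rho}\mu(z+L_t)\,dA(z)\le 4|c|t\;\mu(D_{\rho+|c|+t}). \tag{4}
$$

Let $r$ be large and $0<\rho<r$. Put $R=r+|c|$ and $h=(r-\rho)/2$, so that $\rho+|c|+h=R-h$ and $h\le R/2$. Integrate (2) over $D_\rho$, and apply (4) and then (1):
$$
\begin{aligned}
F(\rho):=\int_{D_\rho}|u(z+c)-u(z)|\,dA(z)
&\le\frac{4|c|}{\pi h}\int_{D_R}|u|\,dA+4|c|h\,|\nu|(D_{R-h})\\
&\le 12|c|\Bigl(\frac{R^2}h+R\Bigr)T(R)\le\frac{36|c|R^2\,T(R)}{r-\rho}.
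\end{aligned}
$$
Consequently
$$
G(r):=\int_0^r(r-\rho)F(\rho)\,d\rho=O\bigl(r^3\,T(r+|c|)\bigr). \tag{5}
$$

**Step 3: differentiate.** Let $\kappa>1$, and let $\Phi$ be positive, nondecreasing and locally absolutely continuous on $[r_0,\infty)$, where $r_0\ge1$. Then
$$
r\,\Phi'(r)\le\Phi(r)^\kappa\quad\text{outside a set of finite logarithmic measure,} \tag{6}
$$
because the set where this fails has logarithmic measure at most $\int_{r_0}^\infty\Phi'\Phi^{-\kappa}\,dr\le\Phi(r_0)^{1-\kappa}/(\kappa-1)$.

We have $G'(r)=\int_0^rF$, $G''=F$ and $G'''(r)=2\pi rM(r)$. If $M\equiv0$ there is nothing to prove. Otherwise $G$, $G'$ and $G''$ are nondecreasing and eventually positive, so (6) applies to each of them. Outside a set of finite logarithmic measure,
$$
2\pi r^4M(r)=r^3G'''\le r^2(G'')^{\kappa}\le r\,(G')^{\kappa^2}\le G^{\kappa^3}.
$$
With $\lambda=\kappa^3$, this and (5) give
$$
M(r)=O\left(\frac{T(r+|c|)^{\lambda}}{r^{\,4-3\lambda}}\right).
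$$
Choose $\kappa>1$ so close to $1$ that $\lambda<1+\varepsilon$ and $4-3\lambda>\delta$. This proves Theorem 1. $\qquad\blacksquare$

## 3. Supplement: the endpoint $\delta=1$

Halburd and Korhonen observed that Theorem 1 fails for $\delta>1$. Inequality (2) also settles the remaining case.

**Theorem 2.** *Theorem 1 holds with $\delta=1$.*

I have not found this statement in the literature. Taking the exponent $1-1/\log r$ in the Poisson–Jensen estimates, as in [9], gives it up to a factor $\log r$. That factor is absorbed by $T^\varepsilon$ when $T$ grows faster than every power of $\log r$, so the additional content concerns slowly growing functions. The exponent $\varepsilon$ cannot be taken to be $0$: for $f=e^z$ and $c=1$, the left side equals $1$ and $T(r+1)/r\to1/\pi$.

*Proof.* Keep the notation of Section 2. Fix $0<\eta<\min(1,\varepsilon/3)$, and for large $r$ put
$$
S(r)=T(r+|c|),\qquad H(r)=\tfrac12\,r\,S(r)^{-\eta},\qquad R(r)=r+|c|+2H(r).
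$$

*Good radii.* Here we do use Borel's classical growth lemma (cf. [2, Lemma 3.3.1]), in the following form: the set
$$
E=\{r: S(r+2H(r))>2S(r)\}
$$
has finite logarithmic measure. To see this, let $x_k$ be the right endpoint of the interval on which $2^k\le S<2^{k+1}$. A point $r\in E$ of this interval satisfies $r\le x_k\le r(1+2^{-k\eta})$. Such points therefore form a set of logarithmic measure at most $2^{-k\eta}$, which is summable in $k$.

Fix $r_0$ so large that, for $r\ge r_0$, we have $|c|+H(r)\le r/2$ and (1) holds with $R=R(r)$. Call $r$ *good* if $r\ge r_0$ and $r\notin E$. For good $r$ we have $R(r)\le2r$ and $T(R(r))\le2S(r)$. Hence (1), with $h=H(r)$, gives
$$
\int_{D_{R(r)}}|u|\,dA\le24\pi r^2S(r),\qquad |\nu|\bigl(D_{r+|c|+H(r)}\bigr)\le24\,S(r)^{1+\eta}. \tag{7}
$$

*The first term of (2).* Let $|z|=r$ be good, write $H=H(r)$, and average (2) over $H/2<h<H$. A point $w$ belongs to $L_h$ only when $h$ lies between $|w|$ and $|w-c|$, an interval of length at most $|c|$. So the first term of (2) has average at most
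$$
\frac2H\cdot\frac{4}{\pi H^2}\cdot|c|\int_{D_{R(r)}}|u|\,dA=O\left(\frac{S(r)^{1+3\eta}}r\right),
$$
uniformly in $z$. Thus, for good $r$,
$$
M(r)\le O\left(\frac{S(r)^{1+3\eta}}{r}\right)+b(r),\qquad
b(r):=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{H(r)}|\nu|(re^{i\theta}+L_t)\,\frac{dt}t\,d\theta. \tag{8}
$$
Put $b(r)=0$ for all other $r$.

*The second term of (2).* Summing over the zeros and poles $a$ with multiplicity, we have
$$
\int_0^rb(s)\,ds=\sum_a\frac1{2\pi}\int_{\substack{|z|\le r\\ |z|\text{ good}}}\int_0^{H(|z|)}\mathbf 1_{L_t}(a-z)\,\frac{dt}t\,\frac{dA(z)}{|z|}.
$$
Where the integrand is nonzero, $|a-z|<|c|+H(|z|)\le|z|/2$. This implies $|z|\ge2|a|/3$ and $t\le|z|/2\le|a|$. By (3), each term of the sum is therefore at most
$$
\frac1{2\pi}\cdot\frac3{2|a|}\int_0^{|a|}A(L_t)\,\frac{dt}t\le\frac{3|c|}\pi\le|c|.
$$
Only finitely many $a$ contribute, since they satisfy $|a|\le 3r/2$. A contributing point of largest modulus lies in $D_{s+|c|+H(s)}$ for some good $s\le r$, and hence so do all the others. By (7) there are at most $24S(s)^{1+\eta}\le24S(r)^{1+\eta}$ of them. Thus
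$$
\Phi(r):=1+\int_0^rb(s)\,ds=O\bigl(S(r)^{1+\eta}\bigr).
$$

Since $\Phi'=b$ almost everywhere, (6) with $\kappa=1+\eta$ gives
$$
r\,b(r)=O\bigl(S(r)^{(1+\eta)^2}\bigr)=O\bigl(S(r)^{1+3\eta}\bigr)
$$
outside a set of finite logarithmic measure. Substituting this in (8) and using $3\eta<\varepsilon$, we obtain $M(r)=o\bigl(S(r)^{1+\varepsilon}/r\bigr)$ outside a set of finite logarithmic measure. $\qquad\blacksquare$
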